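\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tO}{\widetilde O}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\hcodim}{\operatorname{hcodim}}

\title[Explicit Non-Geometric Hodge Structures]{On Explicit Hodge Structures\\ Which Do Not Come from Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

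Let $V$ be a polarizable pure rational Hodge structure. We say that $V$ \emph{comes from geometry} if a Tate twist of $V$ is isomorphic to a direct summand of the Hodge structure $H^k(X,\Q)$, for some $k$ and some smooth complex projective variety $X$. The summand need not be cut out by an algebraic cycle, and $X$ need not be connected. Thus the definition includes the realizations of pure motives, and also the pure subquotients of the cohomology of arbitrary complex varieties.

By Griffiths transversality and Baire's theorem, most Hodge structures of higher weight do not come from geometry. This argument does not identify any of them. In 1969 Grothendieck \cite[footnote on p.~300]{Gro} asked for an intrinsic necessary condition, other than polarizability, for a Hodge structure to come from geometry. Kreutz \cite{Kr} proposed a conjectural condition, and noted that he could not give a single unconditional example of a polarizable Hodge structure which does not come from geometry. In this paper we give such examples, together with unconditional necessary conditions.

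Let $e_0,\dots,e_4$ be the standard basis of $\Q^5$, and let $Q$ be the diagonal form with entries $1,-1,-1,-1,-1$. Put $\alpha=e_1+ie_2$ and $\beta=e_3+ie_4$. For $x,y,t\in\C$ with $|x|^2+|y|^2<\frac12$, the vectors
\begin{equation}\label{vectors}
\begin{aligned}
v_1&=\alpha+2x\,e_0+x^2\,\overline\alpha+(xy+t)\,\overline\beta,\\
v_2&=\beta+2y\,e_0+(xy-t)\,\overline\alpha+y^2\,\overline\beta
\end{aligned}
\end{equation}
span the $(2,0)$-part of a unique Hodge structure $V(x,y,t)$ of weight two which is polarized by $Q$ and has Hodge numbers $(2,1,2)$.

Consider words in five letters, subject to Tseitin's relations
\[
\begin{gathered}
\mathtt{ac}=\mathtt{ca},\quad \mathtt{ad}=\mathtt{da},\quad
\mathtt{bc}=\mathtt{cb},\quad \mathtt{bd}=\mathtt{db},\\
\mathtt{eca}=\mathtt{ce},\quad \mathtt{edb}=\mathtt{de},\quad
\mathtt{cca}=\mathtt{ccae}.
\end{gathered}
\]
Write $|u|$ for the length of a word, and define
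\[
\theta_0=\sum_{u\sim v}6^{-|u|-|v|},
\]
where the sum is over all ordered pairs of equivalent words. In Section 3 we also define a computable number $\theta_1=\sum_{j\ge1}\pm2^{-2^j}$, which can be evaluated to $n$ binary places in time $n^{1+o(1)}$.

Our first result is the following.

\begin{theorem}\label{thm1}
Let $x,y$ be algebraic numbers with $|x|^2+|y|^2<\frac12$, or let $x=e^{-1}$ and $y=e^{-\sqrt2}$. Then $V(x,y,\theta_0)$ and $V(x,y,\theta_1)$ do not come from geometry. In the second case their Mumford--Tate groups contain $SO(Q)$.
\end{theorem}

There are similar examples in every classifying space on which Griffiths transversality is a nontrivial condition, and they are dense there (Corollary~\ref{dense}).

The necessary conditions are stated in terms of the set $\F$ of complex numbers which can be computed to $n$ binary places in time $O(n(\log n)^c)$ for some $c$. This is a countable algebraically closed field, whose definition does not refer to algebraic varieties. It contains neither $\theta_0$ nor $\theta_1$.

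\begin{theorem}\label{thm2}
Suppose $V$ comes from geometry. If the Weil operator of $V$ is defined over $\F$, then so is the Hodge filtration of $V$.
\end{theorem}

The second condition applies to every $V$. For a subfield $L$ of $\C$, let $\trdeg_LV$ be the transcendence degree over $L$ of the field generated by the coordinates of the Hodge filtration. Let $\g$ be the Lie algebra of the Mumford--Tate group, and let $\g_1,\dots,\g_l$ be the $\Q$-simple ideals of $[\g,\g]$. Each $\g_j$ is a Hodge structure of weight zero. Let $m_j$ be the largest dimension of an abelian subspace of $\g_j^{-1,1}$, and put
\[
c_j=\dim(\g_{j,\C}/F^0\g_j)-m_j .
\]

\begin{theorem}\label{thm3}
Suppose $V$ comes from geometry and its Hodge filtration is not defined over $\F$. Then
\[
\trdeg_{\F}V\ \ge\ 1+\sum_{j\in J}c_j,
\]
where $J$ is the set of $j$ such that the Hodge filtration of $\g_j$ is not defined over $\F$. If $[\g,\g]$ is $\Q$-simple, then $\trdeg_{\F}V\ge1+c_1$.
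\end{theorem}

Kreutz's conjecture \cite[Conjecture 0.4]{Kr} says that a Hodge structure coming from geometry satisfies
\begin{equation}\label{kreutz}
\trdeg_{\Q}V\ \ge\ \hcodim V:=\dim(\g_\C/F^{-1}\g).
\end{equation}
We have $\trdeg_\Q V\ge\trdeg_\F V$ and $c_j\ge\dim(\g_{j,\C}/F^{-1}\g_j)$. So when $[\g,\g]$ is simple, Theorem~\ref{thm3} proves the conjecture, with strict inequality, outside the countable set of Hodge structures defined over $\F$. We prove nothing about that countable set. In particular, the conjecture remains open for Hodge filtrations defined over $\overline\Q$.

Section 2 contains the notation and the linear algebra. In Section 3 we study the field $\F$ and the numbers $\theta_0,\theta_1$. Section 4 contains the deformation theorem on which all three results rest. Theorems~\ref{thm1} and~\ref{thm2} are deduced in Section 5, and Theorem~\ref{thm3} in Section 6.

The idea of the proof is that a horizontal slice meets a non-horizontal curve, or a fiber of the projection of the classifying space to its symmetric space, only in isolated points. A slice of geometric origin is described by a Picard--Fuchs system whose initial values are periods. An isolated intersection point can therefore be located by Newton's method. The constants in the running time depend on the unknown variety $X$, but the running time is quasi-linear for every $X$.

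The closest earlier work is that of Kreutz \cite{Kr}. He derives \eqref{kreutz} from two open conjectures, namely that Hodge cycles are motivated and Andr\'e's generalized period conjecture. The examples $V(e^{-1},e^{-\sqrt2},\theta_j)$ satisfy \eqref{kreutz}, so his criterion does not detect them even conditionally. Arapura \cite{Ar} showed that the Hodge numbers give no obstruction. The use of computational complexity for questions of this kind is due to Yoshinaga \cite{Yo}, who constructed a computable number which is not a period; see also Jones and Servi \cite{JS}. Our numbers are explicit in the same sense as his, and they are not classical constants. A non-period is not enough for our purpose, because $X$ may have transcendental moduli. We rely on the complexity bound for periods of Lairez, Mezzarobba and Safey El Din \cite{LMS}, and on the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}. The passage from an Ax--Schanuel theorem to a statement about all but countably many numbers has a precedent in Bays, Kirby and Wilkie \cite{BKW}.

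\section{The Flag Variety and the Horizontal Maps}

Let $V$ be a polarizable rational Hodge structure of weight $w$, with Hodge filtration $F=\{F^p\}$. Let $\Fl$ be the variety of all filtrations of $V_\C$ with the same dimensions as $F$. It is a projective variety over $\Q$. If $L\subset\C$ is algebraically closed, then $\trdeg_LV$ is the dimension of the smallest closed subvariety of $\Fl$ which is defined over $L$ and contains $F$.

\begin{definition}
A holomorphic map $z\mapsto\{F^p_z\}$ from a complex manifold to $\Fl$ is horizontal if, for every $p$, the derivatives of each local holomorphic section of $F^p$ lie in $F^{p-1}$. A horizontal disc is a horizontal map from the unit disc.
\end{definition}

We need two subvarieties which contain no nonconstant horizontal discs. The Weil operator $C$ of $V$ acts on $V^{p,q}$ by $i^{p-q}$. Put $\lambda_p=i^{2p-w}$ and
\[
Y_C=\{E\in\Fl\mid (C-\lambda_p)E^p\subset E^{p+1}\text{ for all }p\}.
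\]
This is a closed subvariety containing $F$. The next lemma is a form of the fact that the projection of a classifying space to its symmetric space is an immersion on horizontal slices \cite[Proposition 2.1]{Lu}.

\begin{lemma}\label{weil}
Every horizontal disc in $Y_C$ is constant.
\end{lemma}

{\bf Proof:}
Let $v$ be a local section of $E^p$ along the disc. Then $(C-\lambda_p)v$ is a section of $E^{p+1}$, so $(C-\lambda_p)v'\in E^p$. Also $v'\in E^{p-1}$ and $\lambda_{p-1}=-\lambda_p$, so $(C+\lambda_p)v'\in E^p$. Subtracting gives $v'\in E^p$. Thus $E^p$ is constant.
\qed

\begin{lemma}\label{line}
If $|x|^2+|y|^2<\frac12$, then $V(x,y,t)$ is a Hodge structure polarized by $Q$ for every $t\in\C$. For fixed $x,y$, every horizontal disc in the curve $\{V(x,y,t)\mid t\in\C\}$ is constant.
\end{lemma}

{\bf Proof:}
The only nonzero pairings in the basis $e_0,\alpha,\beta,\overline\alpha,\overline\beta$ are $Q(e_0,e_0)=1$ and $Q(\alpha,\overline\alpha)=Q(\beta,\overline\beta)=-2$. Hence $Q(v_j,v_k)=0$ for $j,k\in\{1,2\}$. For $v=av_1+bv_2\neq0$, the Cauchy--Schwarz inequality gives
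\[
-Q(v,\overline v)\ \ge\ 2(|a|^2+|b|^2)-4|ax+by|^2>0 .
\]
Let $V^{2,0}$ be the span of $v_1,v_2$ and let $V^{0,2}$ be its conjugate. Their sum is the complexification of a negative definite real subspace of dimension four. Its orthogonal complement $V^{1,1}$ is a positive line. This proves the first assertion.

Since $F^1=(F^2)^\perp$, a horizontal disc satisfies $Q(v_1',v_2)=0$. If $x,y$ are fixed, then $Q(v_1',v_2)=t'\,Q(\overline\beta,v_2)=-2t'$. So $t$ is constant.
\qed

\section{The Field $\F$}

Running time is measured on a random access machine with logarithmic cost \cite{CR}. We write $\tO(n)$ for a bound of the form $O(n(\log n)^c)$. Addition, multiplication and division of $n$-bit numbers take time $\tO(n)$ \cite{BZ}. For $z\in\C^d$ we put $|z|=\max_k|z_k|$.

\begin{definition}
A complex number belongs to $\F$ if there is an algorithm which, given $n$, returns an element of $\Z[i,\frac12]$ within $2^{-n}$ of it in time $\tO(n)$.

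Let $h$ be holomorphic near a closed polydisc $\Delta\subset\C^d$. We call $h$ fast on $\Delta$ if there is an algorithm which, given $n$ and $z\in\Delta\cap2^{-n}\Z[i]^d$, returns $h(z)$ within $2^{-n}$ in time $\tO(n)$.
\end{definition}

Only the existence of an algorithm is required, so it may contain any finite amount of data. The set $\F$ is a countable field containing $\Q(i)$. The fast functions on $\Delta$ form a ring containing $\F[z_1,\dots,z_d]$, and the inverse of a fast function without zeros on $\Delta$ is fast. A fast function is Lipschitz, so its value at an interior point of $\Delta$ with coordinates in $\F$ belongs to $\F$.

\begin{lemma}\label{newton}
Let $g=(g_1,\dots,g_d)$, where the $g_j$ and their first derivatives are fast on $\Delta$. Suppose $a$ is an interior point with $g(a)=0$ and $\det Dg(a)\ne0$. Then $a\in\F^d$. In particular, $\F$ is algebraically closed.
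\end{lemma}

{\bf Proof:}
On a small polydisc $|z-a|\le\varepsilon$, the Newton map $N(z)=z-Dg(z)^{-1}g(z)$ has fast components and satisfies $|N(z)-a|\le K|z-a|^2$. We may assume $K\varepsilon\le\frac14$. Fix a dyadic point of this polydisc as part of the algorithm.

Let $n$ be large, and iterate $N$ from this point with an error of at most $2^{-n}$ in each step. The distances $r_j$ from the iterates to $a$ satisfy $r_{j+1}\le\max(2Kr_j^2,2^{1-n})$. By induction,
\[
r_j\le\max(\varepsilon\,2^{1-2^j},\,2^{1-n}).
\]
Thus $O(\log n)$ steps give $a$ within $2^{1-n}$, and each step costs $\tO(n)$. For the last assertion, take $g$ to be the minimal polynomial of a number algebraic over $\F$.
\qed

\smallskip

The next lemma is the bit-burst method of Chudnovsky and Chudnovsky \cite{CC}; see also \cite{vdH}. We include the proof because we need it in several variables and uniformly in the point.

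\begin{lemma}\label{ode}
Let $\Pi$ be an invertible matrix of functions holomorphic near $\{|z|\le3\}$, such that
\[
d\Pi=\Pi\cdot\frac1q\sum_{k=1}^dB_k\,dz_k .
\]
Suppose that $q$ and the entries of the $B_k$ are in $\Q(i)[z_1,\dots,z_d]$, that $q$ has no zeros in $\{|z|\le3\}$, and that $\Pi(0)$ has entries in $\F$. Then the entries of $\Pi$ are fast on $\{|z|\le1\}$.
\end{lemma}

{\bf Proof:}
Let $n$ be large, and let $z\in2^{-n}\Z[i]^d$ with $|z|\le1$. Put $z^{(0)}=0$. For $j\ge1$, obtain $z^{(j)}$ by truncating the real and imaginary parts of $z$ towards zero after $2^j$ binary places. Then $z^{(\ell)}=z$ for $\ell=\lceil\log_2n\rceil$. The steps $\delta_j=z^{(j+1)}-z^{(j)}$ satisfy $|\delta_j|\le2\cdot2^{-2^j}$. Define
\[
T_j(\tau)=\Pi(z^{(j)})^{-1}\,\Pi(z^{(j)}+\tau\delta_j).
\]
Then
\begin{equation}\label{product}
\Pi(z)=\Pi(0)\,T_0(1)\cdots T_{\ell-1}(1).
\end{equation}

Fix $j<\ell$ and write $T_j(\tau)=\sum_m\gamma_m\tau^m$. On the disc $|\tau|\le2^{2^j}$, the function $T_j$ is bounded by a constant $K$ depending only on $\Pi$. So $\|\gamma_m\|\le K2^{-m2^j}$. For $N=\lceil 2n/2^j\rceil$, the sum $\gamma_0+\dots+\gamma_N$ is therefore within $K2^{-2n}$ of $T_j(1)$.

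After clearing denominators, the differential equation becomes
\[
\Big(\sum_{r=0}^{D}u_r\tau^r\Big)T_j'(\tau)=T_j(\tau)\sum_{r=0}^Db_r\tau^r,\qquad u_0\ne0 .
\]
Here $D$ depends only on $q$ and the $B_k$, while the $u_r$ and the entries of the $b_r$ are Gaussian integers of $O(2^j)$ bits. Put $u_{D+1}=0$, and $\gamma_m=0$ for $m<0$. Then $\gamma_0$ is the identity matrix and
\[
(m+1)u_0\,\gamma_{m+1}=\sum_{r=0}^D\gamma_{m-r}\big(b_r-(m-r)u_{r+1}\big).
\]
So the block vector $W_m=(\gamma_m,\dots,\gamma_{m-D},\gamma_0+\dots+\gamma_m)$ satisfies $W_{m+1}=W_mA_m/a_m$. Here $a_m=(m+1)u_0$, and $A_m$ is a matrix of fixed size whose entries are Gaussian integers of $O(2^j+\log n)$ bits for $m<N$.

Compute $A_0\cdots A_{N-1}$ and $a_0\cdots a_{N-1}$ exactly along a balanced binary tree. There are $O(\log n)$ levels, and the numbers on each level have
\[
O\big(N(2^j+\log n)\big)=O(n\log n)
\]
bits in total. After a final division we obtain $T_j(1)$ within $O(2^{-2n})$ in time $\tO(n)$. The product \eqref{product} has $O(\log n)$ uniformly bounded factors. Hence it can be evaluated in time $\tO(n)$ with error $n^{O(1)}2^{-2n}\le2^{-n}$.
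\qed

\begin{rem}\label{exp}
Taking $\Pi=e^z$ and writing $e^a=(e^{a/m})^m$, we see that $e^a\in\F$ for every $a\in\F$.
\end{rem}

\begin{lemma}\label{periods}
Let $X$ be smooth and projective over $\Q(i)$. Let $\omega\in H^k_{dR}(X/\Q(i))$ and $\gamma\in H_k(X(\C),\Q)$. Then $\int_\gamma\omega\in\F$.
\end{lemma}

{\bf Proof:}
The integral is a period in the sense of Kontsevich and Zagier \cite[Theorem 12.2.1]{HM}. By \cite{VS}, its real and imaginary parts are differences of volumes of compact semi-algebraic sets defined over $\Q$. Suppose such a set is described by sign conditions on nonzero rational polynomials $f_1,\dots,f_r$. Up to measure zero, it is a disjoint union of sets
\[
\{\pm f_1\ge0,\ \dots,\ \pm f_r\ge0,\ R^2-\textstyle\sum_k x_k^2\ge0\},\qquad R\in\Q .
\]
By \cite[Theorem 1]{LMS}, the volume of a fixed compact set defined by finitely many weak polynomial inequalities over $\Q$ can be computed within $2^{-n}$ in time $O(n(\log n)^{3+\varepsilon})$. The lemma follows.
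\qed

\smallskip

We now define $\theta_1$. Fix a numbering $0,1,2,\dots$ of the programs, and a universal machine which simulates each program with a slowdown depending only on that program \cite{CR}. Suppose the signs $\epsilon_1,\dots,\epsilon_{j-1}$ have been chosen, and put $\sigma_j=\sum_{1\le r<j}\epsilon_r2^{-2^r}$. Let $k(j)$ be the exponent of $2$ in $j$. Run the universal machine on program number $k(j)$ with input $n_j=2^j+1$, for time at most $2^{j+\lfloor\sqrt j\rfloor}$. Put $\epsilon_j=-1$ if it returns a dyadic number with real part greater than $\sigma_j$, and $\epsilon_j=1$ in all other cases. Define
\[
\theta_1=\sum_{j\ge1}\epsilon_j\,2^{-2^j}.
\]

\begin{prop}\label{theta}
Neither $\theta_0$ nor $\theta_1$ belongs to $\F$. The number $\theta_1$ can be computed within $2^{-n}$ in time $n\,2^{O(\sqrt{\log n})}$.
\end{prop}

{\bf Proof:}
There are $(m+1)5^m$ pairs of words of total length $m$, so the series for $\theta_0$ converges. Suppose $\theta_0$ is computable, and let $u,v$ be two words. List the pairs of equivalent words, without repetition, until the partial sum is certified to exceed $\theta_0-6^{-|u|-|v|}$. This happens after finitely many steps, and then $u\sim v$ if and only if $(u,v)$ has been listed. But the word problem for these seven relations is undecidable \cite{Ts}. So $\theta_0\notin\F$.

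For $j\ge1$ we have $\sum_{r>j}2^{-2^r}<2^{-n_j}$. Therefore $\theta_1-\sigma_j$ has sign $\epsilon_j$ and absolute value greater than $2^{-n_j}$. By the choice of $\epsilon_j$, any number returned at stage $j$ differs from $\theta_1$ by more than $2^{-n_j}$. Suppose program number $k$ computes $\theta_1$ in time $\tO(n)$. Its simulation on input $n_j$ takes time $O(2^jj^c)$. So it returns an answer at every large stage $j$ with $k(j)=k$, and that answer is wrong. This is a contradiction.

Finally, to compute $\theta_1$ within $2^{-n}$ it suffices to carry out the stages $j\le\log_2n+1$.
\qed

\section{The Horizontal Deformation}

In this section we prove that a Hodge structure coming from geometry can be moved horizontally to one defined over $\F$, while keeping all its algebraic relations over $\F$.

\begin{theorem}\label{deform}
Suppose $V$ comes from geometry, and let $F\in\Fl$ be its Hodge filtration. There are a connected complex manifold $M$, possibly a point, a point $s\in M$, and a horizontal map $\varphi:M\to\Fl$ with $\varphi(s)=F$, such that
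\begin{enumerate}
\item every closed subvariety of $\Fl$ which is defined over $\F$ and contains $F$ contains $\varphi(M)$;
\item some point of $\varphi(M)$ is defined over $\F$.
\end{enumerate}
\end{theorem}

{\bf Proof:}
A Tate twist only renumbers the filtration. So we may assume that $V$ is the image of a projector $P$ of the rational Hodge structure $H^k(X,\Q)$.

The variety $X$ has a model over a finite extension of $\Q(s_1,\dots,s_d)$, where $d\ge1$ and the $s_j\in\C$ are algebraically independent. Regard this model as a scheme over $\Q(s_1,\dots,s_d)$, and spread it out to a smooth projective morphism
\[
\mathcal X\to U=\operatorname{Spec}\Q[z_1,\dots,z_d,1/q].
\]
The fiber over $s=(s_1,\dots,s_d)$ is a disjoint union of conjugates of $X$, one of which is $X$. We replace $X$ by this fiber and extend $P$ by zero.

The relative de Rham cohomology, its Hodge filtration and the Gauss--Manin connection are defined over $\Q$ \cite{KO}. After shrinking $U$, there is a basis $\omega_1,\dots,\omega_b$ of $H^k_{dR}(\mathcal X/U)$ whose first $f_p$ members form a basis of $F^p$ in every fiber. The point $s$ remains in $U$, because its coordinates are algebraically independent.

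Choose a rational $R>0$ and $a\in\Q(i)^d$ such that $|s-a|<R$ and $\{|z-a|\le3R\}\subset U(\C)$. After an affine change of coordinates over $\Q(i)$, we may assume $a=0$ and $R=1$. Near the polydisc $\{|z|\le3\}$, identify the cohomology of each fiber with $H^k(X,\Q)$ by parallel transport. Let $\Pi(z)$ be the matrix whose columns $\Pi_1(z),\dots,\Pi_b(z)$ express $\omega_1,\dots,\omega_b$ in a basis of $H^k(X,\Q)$.

By Lemma~\ref{periods}, the entries of $\Pi(0)$ are in $\F$. The Gauss--Manin connection gives a differential equation as in Lemma~\ref{ode}, with a power of $q$ as denominator. Let $\A$ be the ring of functions on the unit polydisc generated by $\F$, the coordinates, $1/q$ and the entries of $\Pi$. Then every element of $\A$ is fast, and $\A$ is closed under partial differentiation.

Choose $g_1,\dots,g_r\in\A$ which vanish at $s$ and have independent differentials there, with $r\ge0$ as large as possible. After renumbering, the functions
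\begin{equation}\label{coord}
g_1,\dots,g_r,\ z_{r+1},\dots,z_d
\end{equation}
are local coordinates at $s$. Let $M$ be a small connected neighborhood of $s$ in the manifold $\{g_1=\dots=g_r=0\}$. The following argument is familiar from the model theory of the exponential function \cite{Wi}.

\begin{lemma}\label{hull}
Every $h\in\A$ with $h(s)=0$ vanishes on $M$. The set $M\cap\F^d$ is dense in $M$.
\end{lemma}

{\bf Proof:}
Let $\delta\in\A$ be the Jacobian determinant of \eqref{coord}. For $j>r$, let $D_j$ be $\delta$ times the $j$-th coordinate vector field of the system \eqref{coord}. These vector fields form a frame of the tangent bundle of $M$. By Cramer's rule their coefficients in the original coordinates lie in $\A$, so $D_j\A\subset\A$.

Suppose some $h\in\A$ vanishes at $s$ but not identically on $M$. Choose such an $h$ for which the order of vanishing $\nu$ of $h|_M$ at $s$ is least. If $\nu=1$, then $dh,dg_1,\dots,dg_r$ are independent at $s$, contrary to the choice of $r$. If $\nu\ge2$, then some $(D_jh)|_M$ has order $\nu-1\ge1$, contrary to the choice of $h$. This proves the first assertion.

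The points $a\in M$ with $a_{r+1},\dots,a_d\in\Q(i)$ are dense in $M$. Each of them is a nondegenerate zero of
\[
(g_1,\dots,g_r,\ z_{r+1}-a_{r+1},\dots,z_d-a_d).
\]
So it belongs to $\F^d$ by Lemma~\ref{newton}.
\qed

\smallskip

{\bf Continuation of the Proof of Theorem~\ref{deform}:}
The projector $P$ is a constant rational matrix. It preserves $F^p_z$ if and only if
\[
\Pi_1(z)\wedge\dots\wedge\Pi_{f_p}(z)\wedge P\,\Pi_j(z)=0,\qquad j\le f_p .
\]
The coordinates of the left side belong to $\A$ and vanish at $s$. By Lemma~\ref{hull} they vanish on $M$. Thus $P$ is an endomorphism of Hodge structures at every $z\in M$, and
\[
\varphi(z)=\{PF^p_z\}
\]
is a Hodge filtration on $V$. The ranks are constant because $P$ is a projector and $M$ is connected. The map $\varphi$ is horizontal by Griffiths transversality, since $P$ is constant.

For each $p$, select from the vectors $P\,\Pi_j(z)$, $j\le f_p$, a subset which is a basis of $PF^p_z$ at $z=s$. After shrinking $M$, it is a basis for every $z\in M$. Its exterior product gives Pl\"ucker coordinates of $PF^p_z$ which belong to $\A$. A polynomial over $\F$ in these coordinates again belongs to $\A$. So (1) follows from the first assertion of Lemma~\ref{hull}. At a point of $M\cap\F^d$ all these coordinates are in $\F$, which gives (2).
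\qed

\begin{rem}
We have not assumed that the locus where $P$ remains a Hodge class is defined over $\overline\Q$. It is enough that its local analytic equations belong to $\A$. This is why no form of the Hodge conjecture is needed.
\end{rem}

\begin{cor}\label{criterion}
Suppose $V$ comes from geometry. Let $Y\subset\Fl$ be a closed subvariety defined over $\F$ and containing $F$. If some neighborhood of $F$ in $Y$ contains no nonconstant horizontal disc, then $F$ is defined over $\F$.
\end{cor}

{\bf Proof:}
By Theorem~\ref{deform}(1), $\varphi$ takes values in $Y$. So it is constant near $s$, and hence on $M$. Now apply Theorem~\ref{deform}(2).
\qed

\section{The Non-Geometric Hodge Structures}

{\bf Proof of Theorem~\ref{thm2}:}
If $C$ is defined over $\F$, then so is $Y_C$. Apply Lemma~\ref{weil} and Corollary~\ref{criterion}.
\qed

\smallskip

Theorem~\ref{thm1} is a consequence of the following more general statement.

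\begin{theorem}\label{general}
Let $x,y\in\F$ with $|x|^2+|y|^2<\frac12$, and let $t\in\C$. If $V(x,y,t)$ comes from geometry, then $t\in\F$.
\end{theorem}

{\bf Proof:}
Let $Y\subset\Fl$ be the Zariski closure of $\{V(x,y,\tau)\mid\tau\in\C\}$. It is defined over $\F$, and each of its points satisfies $F^1=(F^2)^\perp$. The coefficients of $e_0,\overline\alpha,\overline\beta$ in \eqref{vectors} are the coordinates of $F^2$ in an affine chart of the Grassmannian, defined over $\Q(i)$. In this chart $Y$ is an affine line with parameter $\tau$. By Lemma~\ref{line} and Corollary~\ref{criterion}, the filtration of $V(x,y,t)$ is defined over $\F$. So $xy+t\in\F$, and thus $t\in\F$.
\qed

\smallskip

{\bf Proof of Theorem~\ref{thm1}:}
In both cases $x,y\in\F$, by Lemma~\ref{newton} and Remark~\ref{exp}. We also have $e^{-2}+e^{-2\sqrt2}<\frac12$. The first assertion follows from Theorem~\ref{general} and Proposition~\ref{theta}.

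By the Lindemann--Weierstrass theorem, $e^{-1}$ and $e^{-\sqrt2}$ are algebraically independent. Since $\F$ is algebraically closed, each $\theta_j$ is transcendental over $\F$. So the filtration of $V(e^{-1},e^{-\sqrt2},\theta_j)$ has transcendence degree three over $\Q$. The variety of isotropic planes in $\C^5$ is irreducible of dimension three, so this filtration lies on no proper subvariety of it defined over $\overline\Q$. The condition that a rational tensor of weight zero lie in $F^0$ is a closed condition over $\Q$. Therefore every Hodge tensor of this structure is a Hodge tensor on the whole classifying space, and the Mumford--Tate group contains $SO(Q)$.
\qed

\begin{cor}\label{dense}
Let $D$ be a component of a classifying space of polarized Hodge structures, on which the horizontal distribution is not the whole tangent bundle. Let $\theta$ be $\theta_0$ or $\theta_1$. Then $D$ has a dense set of points $V$ which are defined over $\F(\theta)$, satisfy $\trdeg_\Q V=\dim D$, and do not come from geometry.
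\end{cor}

{\bf Proof:}
The compact dual of $D$ has an open Schubert cell $\C^N$, with coordinates defined over $\overline\Q$. Let $p_j$ be the $j$-th prime. The points
\[
a=(r_1e^{\sqrt{p_1}},\dots,r_Ne^{\sqrt{p_N}})\in D,\qquad r_j\in\Q(i)\setminus\{0\},
\]
are dense in $D$. Their coordinates lie in $\F$ and are algebraically independent over $\Q$. At such a point some coordinate direction, say the $k$-th, is not horizontal. The same is then true near $a$.

Add $\theta/m$ to the $k$-th coordinate of $a$, where $m$ is a large integer. The new point is in $D$, and its coordinates are still algebraically independent. It is not defined over $\F$, but the coordinate line joining it to $a$ is. By Corollary~\ref{criterion} it does not come from geometry.
\qed

\section{On the Transcendence Degree}

In this section we prove Theorem~\ref{thm3}. We use three known results about a polarizable integral variation of Hodge structure on a smooth irreducible quasi-projective variety $S$. Let $H$ be the identity component of the Zariski closure of its monodromy group.

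\begin{enumerate}
\item[(A)] (Cattani, Deligne and Kaplan \cite{CDK}.) Each connected component of the space of pairs $(z,\xi)$, where $z\in S$ and $\xi$ is an integral Hodge tensor at $z$, is an algebraic variety finite over $S$.

\item[(B)] (Andr\'e \cite{An}.) The group $H$ is a normal $\Q$-subgroup of the derived group of the generic Mumford--Tate group.

\item[(C)] (Bakker and Tsimerman \cite[Theorem 1.1]{BT}.) Let $\psi$ be the period map on a small ball $B\subset S$. It takes values in a single orbit $\check D_H$ of $H(\C)$, which is a projective variety. Let $Y\subset\check D_H$ be an irreducible closed subvariety. If an irreducible component $Z$ of $\psi^{-1}(Y)$ is Zariski dense in $S$, then
\[
\dim Z\le\dim S+\dim Y-\dim\check D_H .
\]
\end{enumerate}

Statement (C) is the Ax--Schanuel theorem for the subvariety $S\times Y$ of $S\times\check D_H$. By that theorem, a component of larger dimension lies in a proper weak Mumford--Tate subvariety of $S$, and these subvarieties are algebraic.

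\smallskip

{\bf Proof of Theorem~\ref{thm3}:}
Let $U,P,M,s,\varphi$ be as in the proof of Theorem~\ref{deform}. Since $F$ is not defined over $\F$, the map $\varphi$ is not constant.

Apply (A) to an integral multiple of $P$, for the variation given by the cohomology of $\mathcal X\to U$. The map $z\mapsto(z,P)$ then embeds $M$ in a variety finite over $U_\C$. Let $S$ be the Zariski closure of $M$ in this variety. Since $M$ is a connected manifold, $S$ is irreducible, and every nonempty open subset of $M$ is Zariski dense in $S$. Over $S$ the tautological projector is a flat Hodge endomorphism. On the smooth part of $S$, its image is a polarizable integral variation of Hodge structure.

Remove from $S$ the singular points, and the points where the differential of the period map of this variation has less than its maximal rank $\rho$. These form a proper algebraic subset, so a dense open subset of $M$ remains. In that subset choose a point $s'$ near which $d\varphi$ has constant rank $\mu\ge1$. Let $B\subset S$ be a small ball around $s'$. Let $\psi:B\to\Fl$ be the period map, normalized so that $\psi=\varphi$ on a connected neighborhood $M'$ of $s'$ in $M$.

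\begin{lemma}\label{generic}
The generic Mumford--Tate group on $B$ is the Mumford--Tate group of $V$.
\end{lemma}

{\bf Proof:}
Both groups are determined by their Hodge tensors. A rational tensor which is Hodge on all of $B$ is Hodge on $M'$. By analytic continuation it is Hodge on $M$, and in particular at $s$.

Conversely, let $\xi$ be a Hodge tensor at $s$. By Theorem~\ref{deform}(1) it is Hodge on $M$. By (A), the points of $S$ at which some parallel transport of $\xi$ is Hodge form a closed algebraic subset. This subset contains $M'$, so it is $S$. By Baire's theorem, one of the countably many monodromy translates of $\xi$ is Hodge on all of $B$. By analytic continuation it is Hodge on the whole universal cover of $S$. The same then holds for all its monodromy translates, including $\xi$.
\qed

\smallskip

{\bf Continuation of the Proof of Theorem~\ref{thm3}:}
By (B) and Lemma~\ref{generic}, the Lie algebra of $H$ is $\bigoplus_{j\in I}\g_j$ for some $I\subset\{1,\dots,l\}$. The closed subvariety $\check D_H$ contains $\varphi(M')$, and hence contains $\varphi(M)$. Since $\varphi$ is not constant, $I$ is not empty.

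By Theorem~\ref{deform}(2), the orbit $\check D_H$ contains both $F$ and a filtration $F'$ defined over $\F$. For $j\notin I$ the group $H$ acts trivially on $\g_j$, so $F$ and $F'$ induce the same filtration on $\g_j$. That filtration is therefore defined over $\F$. This shows that $J\subset I$.

The image of the differential of a period map is an abelian subspace of $\g^{-1,1}$. In our case it lies in $\bigoplus_{j\in I}\g_j^{-1,1}$, and its projection to each summand is abelian. The numbers $m_j$ are the same at $\psi(s')$ as at $F$, because these filtrations are conjugate under $H(\C)$. So $\rho\le\sum_{j\in I}m_j$, and
\begin{equation}\label{codim}
\dim\check D_H-\rho\ \ge\ \sum_{j\in I}c_j .
\end{equation}

Let $Y$ be the smallest closed subvariety of $\Fl$ which is defined over $\F$ and contains $F$. It is irreducible of dimension $\trdeg_\F V$, and it contains $\varphi(M)$ by Theorem~\ref{deform}(1). It is contained in $\check D_H$, because $\check D_H=H(\C)F'$ is defined over $\F$.

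Near $s'$ the map $\psi$ is a submersion onto a manifold of dimension $\rho$. After shrinking $M'$, the set $\varphi(M')$ is a submanifold of it of dimension $\mu$. So $\psi^{-1}(Y)$ contains a connected manifold of dimension $\dim S-\rho+\mu$ which contains $M'$. An irreducible component of $\psi^{-1}(Y)$ containing this manifold is Zariski dense in $S$. By (C) and \eqref{codim},
\[
\trdeg_\F V=\dim Y\ \ge\ \mu+\dim\check D_H-\rho\ \ge\ 1+\sum_{j\in I}c_j .
\]
The first assertion follows, since $J\subset I$ and every $c_j\ge0$. If $[\g,\g]$ is simple, then $I=\{1\}$, and we get the second assertion.
\qed

\smallskip

In two basic cases the theorem gives a dichotomy.

\begin{cor}
Suppose $V$ comes from geometry.
\begin{enumerate}
\item If $V$ has weight two, Hodge numbers $(2,1,2)$ and $[\g,\g]_\C=\mathfrak{so}_5$, then $\trdeg_\F V$ is $0$ or $3$.
\item If $V$ has weight three, Hodge numbers $(1,1,1,1)$ and $[\g,\g]_\C=\mathfrak{sp}_4$, then $\trdeg_\F V$ is $0$ or $4$.
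\end{enumerate}
\end{cor}

{\bf Proof:}
The classifying spaces have dimensions $3$ and $4$. In both cases $\g^{-1,1}$ is spanned by two root vectors which do not commute, so $m_1=1$. Hence $1+c_1$ is the dimension of the classifying space, which is also an upper bound for $\trdeg_\F V$.
\qed

\end{document}
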